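\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\Mk}{\mathrm{M}_k(\F)}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title[A simpler proof of the Reeb chord estimate]{A simpler proof of the Reeb chord estimate from a linear representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitroglou Rizell and Golovko proved an Arnold-type bound for the number of Reeb chords on a horizontally displaceable Legendrian submanifold of $P\times\R$ whose characteristic algebra has a finite-dimensional representation. We derive this bound from the statement of the invariance theorem for the Chekanov--Eliashberg algebra and from Floer's computation for the zero section of a cotangent bundle. A double cover replaces the analysis of disks on the two-copy link, and a dimension count replaces the bimodule complexes and their invariance. We also show that the parity refinement in the original statement must be restricted to even dimensions.
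\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric background}
Let $(P,d\theta)$ be an exact symplectic manifold of dimension $2n$ with finite geometry at infinity. Give $P\times\R$ the contact form $dz+\theta$, and let $\Pi$ be the projection to $P$. A \emph{Reeb chord} $c$ of a Legendrian submanifold $\Lambda$ is a vertical segment from $c^-\in\Lambda$ up to $c^+\in\Lambda$. We write $\ell(c)>0$ for its length and $\MQ(\Lambda)$ for the set of chords. We call $\Lambda$ \emph{chord-generic} if $\Pi(\Lambda)$ has only transverse double points, and \emph{horizontally displaceable} if some Hamiltonian isotopy moves $\Pi(\Lambda)$ into its complement.

Fix a field $\F$. All Legendrians below are closed, oriented and chord-generic, and carry a spin structure unless $\operatorname{char}\F=2$. They are connected unless they are called links.

The \emph{Chekanov--Eliashberg algebra} $(\A(\Lambda),\partial)$ is a differential graded algebra (DGA), free as a unital $\F$--algebra on $\MQ(\Lambda)$. It is graded by $\Z_N$ for an even $N\ge0$, where $\Z_0=\Z$. For a link the grading involves a choice of Maslov potential, which is carried along during isotopies. The coefficient of a word $a_1\cdots a_r$ in $\partial a$ counts rigid $J$--holomorphic disks in $P$ with a positive puncture at $a$, negative punctures at $a_1,\dots,a_r$, and boundary arcs that lift continuously to $\Lambda$. The lift jumps up at the positive puncture and down at the negative ones. The sign of a disk is determined by its linearized operator, the spin structure, and capping operators fixed at the chords. By Stokes' theorem, its area is
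\begin{equation}\label{area}
\ell(a)-\ell(a_1)-\dots-\ell(a_r)>0.
\end{equation}

Here $J$ is a compatible almost complex structure with finite geometry at infinity which is \emph{regular}. This means that the relevant moduli spaces are transversely cut out, and that each double point has a chart in which $J$ is standard and both branches are real analytic. Regularity can be achieved by a $C^0$--small compactly supported perturbation: make $J$ constant near each double point, in a Darboux chart in which the branches are linear, and apply \cite[Proposition 2.3]{EES07}.

We use three published results. For the first, a \emph{stabilization} of a DGA is its free product with finitely many DGAs of the form $\F\langle e,e'\rangle$, $\partial e=e'$.

\begin{thm}[Invariance {\cite[Theorem 1.1]{EES07}}]\label{inv}
The DGAs of two Legendrian isotopic links, defined with any regular almost complex structures, are stable tame isomorphic. In particular, they have stabilizations which are isomorphic as DGAs and have equally many generators in each degree.
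\end{thm}

The second concerns a closed manifold $M$ and a Morse function $F>0$ on it. Consider the link in $J^1M$ formed by the zero section and $j^1F$, with the same orientation and spin structure on both. Its chords are the critical points of $F$, of degree $\operatorname{index}-1$, and its differential is linear.

\begin{thm}[Floer \cite{Fl}; with signs, {\cite[Theorems 5.1 and 5.3]{EES05}}]\label{floer}
The complex spanned by the chords of this link has homology $H_j(M;\F)$ in index $j$.
\end{thm}

The references identify this complex with the Morse complex for a small function and a particular $J$. The homology does not depend on these choices, by Theorem~\ref{inv} and the case $k=1$ of Lemma~\ref{hp} below.

\begin{thm}[Monotonicity {\cite[Proposition 4.3.1]{Si}}]\label{mono}
Let $Y$ be a compact subset of a symplectic manifold $(O,\omega)$ with a Riemannian metric. There are $C,r_0>0$ such that the following holds for each ball $B$ of radius $r\le r_0$ centered in $Y$, and each compatible $J$ satisfying
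\begin{equation}\label{bound}
\tfrac12|v|^2\le\omega(v,Jv)\le2|v|^2
\end{equation}
on $B$. A non-constant compact connected $J$--holomorphic curve that passes through the center of $B$ and has no boundary in $B$ has area at least $Cr^2$ inside $B$.
\end{thm}

\subsection{Algebraic background}
By a $k$--dimensional \emph{representation} of a DGA $\A$, where $k\ge1$, we mean a unital algebra map $\rho\colon\A\to\Mk$ with $\rho\circ\partial=0$. For $\A(\Lambda)$ this is the same as a representation of the \emph{characteristic algebra} $\mathcal C_\Lambda$, the quotient by the two-sided ideal generated by the image of $\partial$.

Let $m\ge0$ divide $N$. We call $\rho$ \emph{$m$--graded} if it vanishes on the generators whose degree is non-zero modulo $m$. Every representation is $1$--graded, and \emph{graded} means $N$--graded.

\subsection{Results}
Put $b_i=\dim_\F H_i(\Lambda;\F)$, and let $c_i$ be the number of chords of degree $i$. Let $b_\ev,b_\od$ be the sums of the even and odd Betti numbers, and $c_\ev,c_\od$ the numbers of chords of even and odd degree.

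\subsubsection{Arnold's inequality}
The bound $|\MQ(\Lambda)|\ge\frac12\sum b_i$ fails for general horizontally displaceable Legendrians; see \cite{EEMS}. Ekholm, Etnyre and Sullivan \cite{EES05} proved it in the presence of an augmentation, that is, for $k=1$, and Ekholm, Etnyre and Sabloff \cite{EESa} refined it degree by degree. The extension to all $k$ is due to Dimitroglou Rizell and Golovko. Li \cite{Li} has since proved an analogue in jet spaces, with a sheaf in place of the representation.

\begin{thm}[{\cite[Theorem 1.6]{DG}}]\label{main}
Suppose that $\Lambda\subset P\times\R$ is horizontally displaceable and that there is a representation $\rho\colon\mathcal C_\Lambda\to\Mk$. Then
\begin{equation}\label{total}
\tfrac12(b_\ev+b_\od)\le c_\ev+c_\od,
\end{equation}
and for even $n$ we have separately
\begin{equation}\label{parity}
\tfrac12b_\ev\le c_\ev,\qquad \tfrac12b_\od\le c_\od.
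\end{equation}
If $\rho$ is graded, then for any $n$ and all $0\le i\le n$,
\begin{equation}\label{graded}
b_i\le c_i+c_{n-i}.
\end{equation}
\end{thm}

\begin{rem}
In \cite{DG} the inequalities \eqref{parity} are stated for odd $n$ as well. Section~\ref{odd} shows that each of them can then fail, although their sum \eqref{total} holds. This correction is the only change to the statement.
\end{rem}

\subsubsection{Comparison with the earlier proof}
Like \cite{EES05,EESa,DG}, we use the link formed by $\Lambda$ and a perturbed copy far above it. The proof in \cite{DG} builds three bimodule complexes from this link and extracts a long exact sequence. It has two substantial inputs, and we remove both.

The first is \cite[Theorem 3.6]{EESa}, the main analytic result of that paper, which describes the rigid disks on the link by disks on $\Lambda$ and gradient lines. We observe instead that $\Pi|_\Lambda$ lifts to an embedding in a double cover of a neighborhood of its image. This reduces the only disk count we need to Theorem~\ref{floer}.

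The second is the \emph{proof} of Theorem~\ref{inv}, which is invoked to show that the bimodule complexes are acyclic. We choose representations with the largest possible linearized cohomology, and then the statement of the theorem forces the vanishing we need.

Several ingredients are borrowed. Applying Floer's theorem to the two-copy link is the approach of \cite[Sections 5 and 6]{EES05} for augmentations. As we recall it, that paper also compares linearized homologies of largest dimension, and we claim no novelty for this device. Lemma~\ref{hp} is Chekanov's invariance argument \cite{Ch} with matrix coefficients; for linearization at matrix representations see \cite{CDGG,CNS}.

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $k$ and $m$ such that $\A(\Lambda)$ has an $m$--graded $k$--dimensional representation. In this section all representations are of this kind, and $\equiv$ denotes congruence modulo $m$. Put
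\[
\beta_i=\sum_{j\equiv i}b_j,\qquad \gamma_i=\#\{c\in\MQ(\Lambda):|c|\equiv i\}.
\]
We will show that, for every integer $i$,
\begin{equation}\label{goal}
\beta_i\le\gamma_i+\gamma_{n-i}.
\end{equation}
The case $m=1$ is \eqref{total}, and the case $m=N$ gives \eqref{graded}.

\subsection{A numerical invariant}
Let $\A$ be a DGA which is free on finitely many generators, and let $\rho$ be a representation. For $p\in\Z$, let $D^p(\A,\rho)$ be the space of linear maps $K\colon\A\to\Mk$ that vanish in degrees $\not\equiv p$ and satisfy
\[
K(ab)=K(a)\rho(b)+(-1)^{p|a|}\rho(a)K(b).
\]
Such a map amounts to an arbitrary choice of one matrix for each generator of degree $\equiv p$. The Leibniz rule and $\rho\circ\partial=0$ show that $\delta K:=K\circ\partial$ lies in $D^{p+1}(\A,\rho)$. Clearly $\delta^2=0$. Define
\[
h^p(\A)=\max_\rho\,\dim_\F H^p\bigl(D(\A,\rho)\bigr),
\]
with the value $-\infty$ if there is no representation. The maximum exists because the dimensions are bounded independently of $\rho$.

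\begin{lem}\label{hp}
The number $h^p$ is additive under free products, and is unchanged by isomorphisms and stabilizations.
\end{lem}

\begin{proof}
A representation is $m$--graded exactly when it vanishes in all degrees $\not\equiv0$. Hence the definition of $h^p$ does not depend on the generators, and $h^p$ is invariant under isomorphisms.

A representation of $\A*\A'$ is a pair $(\rho,\rho')$ of representations, and its complex is $D(\A,\rho)\oplus D(\A',\rho')$. This gives additivity.

Finally, $h^p(\F\langle e,e'\rangle)=0$. Indeed, sending $e,e'$ to zero is a representation. For any representation, a cocycle $K$ has $K(e')=0$, so $K=\delta K'$ with $K'(e)=0$ and $K'(e')=K(e)$.
\end{proof}

By Theorem~\ref{inv}, $h^p(\Lambda):=h^p(\A(\Lambda))$ is a Legendrian isotopy invariant, and likewise for links. Our hypothesis says that $h^p(\Lambda)$ is finite.

\subsection{The two-copy link}\label{twocopy}
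By Weinstein's theorem, $\Pi|_\Lambda$ extends to a symplectic immersion $\iota\colon U\to P$ of an open disk bundle $U\subset T^*\Lambda$. Since $\Lambda$ is Legendrian, $\iota$ lifts to an immersion
\[
J^1\Lambda\supset U\times\R\to P\times\R,\qquad (u,z)\mapsto(\iota(u),z+G(u)),
\]
which preserves the contact forms and takes the zero section to $\Lambda$. Choose a Morse function $f$ on $\Lambda$ with no critical point at a chord endpoint. For small $\epsilon>0$ and large $T$, let $\Lambda'$ be the image of $j^1(T+\epsilon f)$. It is Legendrian isotopic to $\Lambda$, from which it inherits an orientation, a spin structure and a Maslov potential.

Lift a Hamiltonian isotopy displacing $\Pi(\Lambda)$ to an isotopy of $P\times\R$ preserving the contact form, and apply it to $\Lambda'$. For small $\epsilon$, the final projection misses $\Pi(\Lambda)$. For large $T$, the moving copy stays above $\Lambda$. Thus $\Lambda\cup\Lambda'$ is Legendrian isotopic to a link whose components have disjoint projections. The DGA of that link is the free product of the DGAs of its components, so
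\begin{equation}\label{split}
h^p(\Lambda\cup\Lambda')=h^p(\Lambda)+h^p(\Lambda').
\end{equation}

A chord of $\Lambda\cup\Lambda'$ is \emph{pure} if both ends are on one component, and \emph{mixed} otherwise. All mixed chords run from $\Lambda$ up to $\Lambda'$. There are two near each $c\in\MQ(\Lambda)$ and one at each critical point $x$ of $f$, with the following lengths and degrees (compare \cite[Section 3.1]{EESa}):
\[
\begin{array}{l|l|l}
\text{type}&\text{length}&\text{degree}\\ \hline
\text{long}&T+\ell(c)+O(\epsilon)&|c|\\
\text{Morse}&T+\epsilon f(x)&\operatorname{index}(x)-1\\
\text{short}&T-\ell(c)+O(\epsilon)&n-2-|c|
\end{array}
\]
The short chord joins the two sheets at $c$ in the opposite order, which replaces the Conley--Zehnder index $|c|+1$ by $n-(|c|+1)$.

The boundary of a disk passes from $\Lambda$ to $\Lambda'$ as often as it passes back. Hence $\A(\Lambda)$ and $\A(\Lambda')$ are sub-DGAs, and each word in the differential of a mixed chord has exactly one mixed letter. For small $\epsilon$, the three types are ordered by length, and each pure chord is longer than any difference of lengths of Morse chords. So \eqref{area} gives
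\begin{equation}\label{shape}
\begin{aligned}
\partial(\text{short chord})&=\text{words whose mixed letter is short},\\
\partial x&=\partial_0x+\text{words whose mixed letter is short},
\end{aligned}
\end{equation}
where $x$ is a Morse chord and $\partial_0x$ is an $\F$--linear combination of Morse chords. Let $C_j$ be the span of the Morse chords of index $j$.

\begin{prop}\label{morse}
For small $\epsilon$ there is a regular $J$ for which $(C_\bullet,\partial_0)$ is a chain complex with homology $H_\bullet(\Lambda;\F)$.
\end{prop}

We prove this in Section~\ref{local}. Fix such $\epsilon$ and $J$.

\subsection{The dimension count}
Fix $i$, and choose representations $\rho$ of $\A(\Lambda)$ and $\rho'$ of $\A(\Lambda')$ that attain $h^{i-1}$. Extend them by zero on the mixed chords. This gives a representation $\sigma$ of $\A(\Lambda\cup\Lambda')$, and a splitting of complexes
\[
D(\A(\Lambda\cup\Lambda'),\sigma)=D(\A(\Lambda),\rho)\oplus D(\A(\Lambda'),\rho')\oplus E,
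\]
where $E$ consists of the maps that vanish on pure chords. To see that $\delta$ respects the splitting, note that a map $K$ vanishing on mixed chords kills every word with a mixed letter, because $\sigma$ also vanishes on that letter.

By \eqref{split}, the first two summands already have as much cohomology in degree $i-1$ as any representation of the link allows. Therefore
\begin{equation}\label{vanish}
H^{i-1}(E)=0.
\end{equation}

Write $E=E_-\oplus E_0\oplus E_+$, the summands being supported on the short, Morse and long chords respectively. Define $\delta_0$ on $E_0$ by $(\delta_0K)(x)=K(\partial_0x)$. By \eqref{shape},
\begin{equation}\label{triangular}
\delta E_+\subset E_+,\qquad(\delta-\delta_0)E_0\subset E_+.
\end{equation}
Let $V\subset E_0^{i-1}$ be a complement of the $\delta_0$--coboundaries in the $\delta_0$--cocycles. Proposition~\ref{morse} and the table give
\[
\dim V=k^2\beta_i,\qquad\dim E_+^i=k^2\gamma_i,\qquad\dim E_-^{i-2}=k^2\gamma_{n-i}.
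\]

By \eqref{triangular}, $\delta$ maps $V$ into $E_+^i$. Let $V_0$ be the kernel of this map. By \eqref{vanish}, there is a linear map $s\colon V_0\to E^{i-2}$ with $\delta s(K)=K$. If the $E_-$--component of $s(K)$ vanishes, then \eqref{triangular} shows that $K$ is a $\delta_0$--coboundary, so $K=0$. Hence $V_0$ injects into $E_-^{i-2}$, and
\[
k^2\beta_i=\dim V\le\dim E_+^i+\dim E_-^{i-2}=k^2(\gamma_i+\gamma_{n-i}).
\]
This proves \eqref{goal}.

It remains to deduce \eqref{parity}. By Theorem~\ref{inv}, the sum of $(-1)^{|a|}$ over all chords $a$ of a link is a Legendrian isotopy invariant. The isotopy in Section~\ref{twocopy} preserves the pure chords and removes the mixed ones, so the sum over the mixed chords is zero. For even $n$, the table turns this into the familiar identity
\[
c_\ev-c_\od=\tfrac12(b_\ev-b_\od).
\]
Adding it to \eqref{total}, and subtracting it from \eqref{total}, gives \eqref{parity}.\qed

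\section{The differential on the Morse chords}\label{local}

We show that the strips counted by $\partial_0$ are the same as those for the corresponding link in $J^1\Lambda$.

\begin{lem}\label{confine}
Let $Z$ be a compact subset of a symplectic manifold $O$ with a Riemannian metric. There is $\hbar>0$ with the following property. Suppose that $O$ is an open subset of a symplectic manifold $X$, and that $J$ is compatible on $X$ and satisfies \eqref{bound} on $O$. Then every $J$--holomorphic disk in $X$ with boundary in $Z$ and area less than $\hbar$ lies in $O$.
\end{lem}

\begin{proof}
Let $Y$ be the frontier of a compact neighborhood of $Z$ in $O$, and take $C,r_0$ from Theorem~\ref{mono}. Choose $r\le r_0$ so that the closed $r$--balls centered in $Y$ are compact subsets of $O\setminus Z$. A disk with boundary in $Z$ that leaves $O$ meets $Y$, so its area is at least $\hbar:=Cr^2$.
\end{proof}

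\begin{proof}[Proof of Proposition \ref{morse}]
The space $L=\Pi(\Lambda)$ is $\Lambda$ with $c^+$ and $c^-$ identified for each chord $c$. It has the double cover
\[
\widehat L=(\Lambda\times\Z_2)\big/\bigl((c^+,t)\sim(c^-,t+1)\bigr),
\]
in which $\Lambda\times\{0\}$ is embedded. Choose an open neighborhood $W\subset P$ that retracts onto $L$, and pull $\widehat L$ back to a double cover $\widehat W\to W$. After shrinking $U$, the immersion $\iota$ lifts to $\hat\iota\colon U\to\widehat W$. This is a local diffeomorphism which is injective on the zero section. Shrinking $U$ again, we may assume that $\hat\iota$ is defined and is an embedding on a neighborhood of $\overline U$. Let $Z\subset U$ be a smaller closed disk bundle.

Fix a compatible $J_0$ on $P$ with finite geometry at infinity. Use the metric $d\theta(\cdot,J_0\cdot)$ on $W$ and its pullback on $U$. Choose $\hbar$ so that Lemma~\ref{confine} holds for both $\iota(Z)\subset W$ and $Z\subset U$. Next take $\epsilon$ so small that the graph $\Gamma$ of $\epsilon\,df$ lies in $Z$ and $\epsilon(\max f-\min f)<\hbar$. Finally, choose $J$ regular for $\Lambda\cup\Lambda'$ and close enough to $J_0$ that \eqref{bound} holds. Extend $\iota^*J$ from $\overline U$ to a compatible structure $\widetilde J$ on $T^*\Lambda$ that is standard at infinity. By \eqref{area}, every strip between Morse chords, in $P$ or in $T^*\Lambda$, has area less than $\hbar$.

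Let $v$ be a $\widetilde J$--holomorphic strip between the zero section and $\Gamma$. By Lemma~\ref{confine} it lies in $U$. So $\iota\circ v$ is a $J$--holomorphic strip between Morse chords of $\Lambda\cup\Lambda'$.

Conversely, let $u$ be such a strip in $P$. Its two boundary arcs lift to $\Lambda$ and $\Lambda'$, so its boundary is $\iota\circ\lambda$ for a loop $\lambda$ in the union of the zero section and $\Gamma$. By Lemma~\ref{confine}, $u$ lies in $W$. Its domain is simply connected, so it has a unique lift $\hat u$ to $\widehat W$ with boundary $\hat\iota\circ\lambda$. Applying Lemma~\ref{confine} in $\widehat W$ shows that $\hat u$ lies in $\hat\iota(U)$. Thus $u=\iota\circ v$ for the strip $v=\hat\iota^{-1}\circ\hat u$.

These two constructions are inverse to each other. Moreover, $d\iota$ identifies the linearized operators, boundary conditions and spin structures of corresponding strips. Hence $\widetilde J$ is regular and, when the same capping operators are used, corresponding rigid strips have the same sign. So $(C_\bullet,\partial_0)$ is the complex of Theorem~\ref{floer} for $M=\Lambda$ and $F=T+\epsilon f$.
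\end{proof}

\section{Failure of the parity refinement in odd dimensions}\label{odd}

Take $\F=\Z_2$ and $P=\C^n$, where every closed Legendrian is horizontally displaceable. Let $\Omega\subset\R^n$ be a compact domain, and let $\varphi\colon\Omega\to[0,\infty)$ be a Morse function with regular zero level $\partial\Omega$. The front $z=\pm\varphi^{3/2}$ defines a Legendrian embedding of the double of $\Omega$, with vanishing Maslov class. Its chords are the critical points of $\varphi$. By the grading formula for fronts \cite[Section 2.4]{EESa}, their degrees are their Morse indices.

\begin{example}
Let $n$ be odd, let $\Omega$ be a ball, and let $\varphi$ have a single critical point. We obtain the standard Legendrian sphere. It has one chord, of degree $n$, and $\partial=0$, so it has a graded augmentation. But $b_\ev=1$ and $c_\ev=0$, contrary to the first inequality in \eqref{parity}.
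\end{example}

\begin{example}
Let $\Omega\subset\R^3$ be a handlebody of genus two, and let the critical points of $\varphi$ be one maximum and two points of index $2$. No chord has degree $1$, so $\partial$ has no constant terms, and sending all chords to zero is a graded augmentation. The Legendrian is diffeomorphic to $(S^1\times S^2)\#(S^1\times S^2)$. Thus $b_\od=3$ and $c_\od=1$, contrary to the second inequality in \eqref{parity}.
\end{example}

\begin{thebibliography}{99}

\bibitem{CDGG} B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini and R. Golovko, \emph{Noncommutative augmentation categories}, arXiv:1603.04253.

\bibitem{CNS} B. Chantraine, L. Ng and S. Sivek, \emph{Representations, sheaves, and Legendrian $(2,m)$ torus links}, arXiv:1805.03603.

\bibitem{Ch} Yu. Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. 150 (2002), 441--483.

\bibitem{DG} G. Dimitroglou Rizell and R. Golovko, \emph{Estimating the number of Reeb chords using a linear representation of the characteristic algebra}, Algebr. Geom. Topol. 15 (2015); arXiv:1409.6278.

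\bibitem{EEMS} T. Ekholm, Y. Eliashberg, E. Murphy and I. Smith, \emph{Constructing exact Lagrangian immersions with few double points}, arXiv:1303.0588.

\bibitem{EESa} T. Ekholm, J. Etnyre and J. Sabloff, \emph{A duality exact sequence for Legendrian contact homology}, Duke Math. J. 150 (2009), 1--75. Numbering as in arXiv:0803.2455.

\bibitem{EES05} T. Ekholm, J. Etnyre and M. Sullivan, \emph{Orientations in Legendrian contact homology and exact Lagrangian immersions}, Internat. J. Math. 16 (2005), 453--532. Numbering as in arXiv:math/0408411.

\bibitem{EES07} T. Ekholm, J. Etnyre and M. Sullivan, \emph{Legendrian contact homology in $P\times\R$}, Trans. Amer. Math. Soc. 359 (2007), 3301--3335. Numbering as in arXiv:math/0505451.

\bibitem{Fl} A. Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. 30 (1989), 207--221.

\bibitem{Li} W. Li, \emph{Estimating Reeb chords using microlocal sheaf theory}, arXiv:2106.04079.

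\bibitem{Si} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994, 165--189.

\end{thebibliography}

\end{document}
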